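\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[$(p,q)$-Laplacian systems via Schauder's theorem]{Existence and
multiplicity of positive solutions of $(p,q)$-Laplacian systems via
Schauder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J57, secondary 35B09, 35J92, 47H10}
\keywords{Schauder fixed point theorem, three solutions, $p$-Laplace operator,
quasilinear elliptic system, positive weak solution, localization.}

\begin{abstract}
We give a short proof of the theorems of Infante, Maciejewski and Precup on the
existence, localization and multiplicity of positive solutions of
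$(p,q)$-Laplacian systems. The only topological tool is Schauder's theorem. Two
of the three solutions lie in invariant convex sets, and the one between them is
found by adding a real unknown to the equation. Neither the fixed point index
nor a cone defined by a Harnack inequality is needed. The same argument proves
the underlying abstract theorems and gives a version for all $p,q>1$, which we
illustrate by an example.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove, by elementary means, the existence,
localization and multiplicity theorems of Infante, Maciejewski and
Precup~\cite{IMP} for the problem
\begin{equation}\label{eq:system}
\left\{
\begin{array}{ll}
-\Delta_p u=f(x,u,v) & \text{in }\Omega,\\
-\Delta_q v=g(x,u,v) & \text{in }\Omega,\\
u=v=0 & \text{on }\partial\Omega.
\end{array}
\right.
\end{equation}
Throughout, $\Omega$ is a bounded $C^{1,\gamma}$ domain in $\mathbb R^n$ with
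$0<\gamma<1$, the nonlinearities $f,g$ are continuous and nonnegative on
$\overline\Omega\times\mathbb R_+^2$, and solutions are understood in the weak
sense. For $p,q>2n/(n+1)$, Theorem~3.4 of \cite{IMP} gives one localized
positive solution, and Theorem~3.8 gives three localized nonnegative solutions.
(We use the numbering of the arXiv version.)

The usual tool for such results is the fixed point index. It was used for
three-solution theorems by Amann~\cite{Amann} and by Leggett and
Williams~\cite{LW}, and it was combined with weak Harnack inequalities by
Precup~\cite{P1,P2}. The proof in \cite{IMP} continues this line: one builds a
cone from the Harnack inequality, computes the index on several subsets of it,
and finds the intermediate solution in a set of index $-1$. Index methods for
systems were developed further in \cite{IM,PR,RL}. For recent work on
localization by functionals we refer to \cite{FR,Stan}.

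Several neighbouring results have proofs without the index. This is classical
for the Leray--Schauder alternative, see \cite{GD}. Krasnosel'skii's cone
theorem was deduced from Schauder's theorem by Kwong~\cite{Kwong}; see also
\cite{AAH}. Browder's theorem on continua of fixed points was deduced from
Brouwer's theorem by Solan and Solan~\cite{SS}, and from Schauder's theorem by
Amster~\cite[Section~2]{Amster}.

Here we borrow from \cite{SS,Amster} the device of treating a homotopy parameter
as one more unknown, and from \cite{LW} the use of the minimum over a compact
set as a localizing functional. The homotopies are the customary linear ones,
and the comparison estimates are those of \cite{IMP}. Our contribution is the
explicit map in the proof of Theorem~\ref{thm:principle}. It joins the two
homotopies in such a way that \emph{each} of its fixed points is an intermediate
solution. Thus a single application of Schauder's theorem replaces the
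construction of the index and the computations with it, and no extension theorem
or connectedness argument enters. We are not aware of an earlier index-free
proof of the three-solution theorems of \cite{IMP}.

The whole proof for \eqref{eq:system} consists of Theorem~\ref{thm:principle}
and Subsections~\ref{sub:ex} and \ref{sub:mult}. It takes place in an order
interval of $C(\overline\Omega)^2$. The Harnack inequality serves only to
express the result in the seminorms of \cite{IMP}; without it one obtains a
version for all $p,q>1$. In Subsection~\ref{sub:cones}, which is not needed for
\eqref{eq:system}, we also recover the abstract theorems of \cite{IMP}. The
non-existence result of that paper uses no topology and is not discussed.

\section{Operator equations on convex sets}

A map is called \emph{compact} if it is continuous and has relatively compact
range. We use Schauder's theorem in the following form, see \cite{GD}.

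\begin{prop}\label{prop:schauder}
Every compact map of a nonempty closed convex subset of a Banach space into
itself has a fixed point.
\end{prop}

\subsection{A solution between two level sets}

\begin{thm}\label{thm:principle}
Let $C$ be a closed convex subset of a Banach space and let $N\colon C\to C$ be
compact. Let $a,b\in C$ and let $\alpha,\beta\colon C\to\mathbb R$ be
continuous, with $\alpha(a)\le0\le\beta(b)$. Assume that, for $w\in C$ and
$0<t\le1$,
\begin{align}
\alpha(w)=0\quad&\text{implies}\quad w\ne(1-t)N(w)+ta,\label{eq:a}\\
\beta(w)=0\quad&\text{implies}\quad w\ne(1-t)N(w)+tb.\label{eq:b}
\end{align}
Then $N$ has a fixed point $w$ with $\alpha(w)\beta(w)\le0$.
\end{thm}

\begin{proof}
For $w\in C$ and $s\in[-1,2]$ define $H(w,s)\in C$ and $\psi(w,s)\in\mathbb R$ by
\[
\big(H(w,s),\,\psi(w,s)\big)=
\begin{cases}
\big((1+s)N(w)-sa,\ \ \alpha(w)\big), & -1\le s\le0,\\
\big(N(w),\ \ (1-s)\alpha(w)+s\beta(w)\big), & \phantom{-}0\le s\le1,\\
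\big((2-s)N(w)+(s-1)b,\ \ \beta(w)\big), & \phantom{-}1\le s\le2.
\end{cases}
\]
Both maps are continuous. The values of $H$ lie on the segments joining the
compact set $\overline{N(C)}$ to $a$ and $b$, so $H$ is compact. Let $P(y)$ be
the point of $[-1,2]$ nearest to $y\in\mathbb R$. By
Proposition~\ref{prop:schauder}, the map
\[
(w,s)\longmapsto\big(H(w,s),\ P(s-\psi(w,s))\big)
\]
has a fixed point $(w,s)\in C\times[-1,2]$.

If $\psi(w,s)>0$, the equation $s=P(s-\psi(w,s))$ forces $s=-1$. Then $w=a$ and
$\psi(w,s)=\alpha(a)\le0$, a contradiction. If $\psi(w,s)<0$, it forces $s=2$.
Then $w=b$ and $\psi(w,s)=\beta(b)\ge0$, again a contradiction. Hence
\[
w=H(w,s),\qquad \psi(w,s)=0.
\]
Now \eqref{eq:a} excludes $s<0$ and \eqref{eq:b} excludes $s>1$. Therefore
$0\le s\le1$, $w=N(w)$ and $(1-s)\alpha(w)+s\beta(w)=0$, which gives
$\alpha(w)\beta(w)\le0$.
\end{proof}

\begin{cor}\label{cor:three}
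Suppose in addition that $\alpha(w)\le0$ implies $\beta(w)<0$, and that neither
$\alpha$ nor $\beta$ vanishes at a fixed point of $N$. Then $N$ has three
distinct fixed points with
\begin{equation}\label{eq:three}
\alpha(w^1)<0,\qquad \beta(w^2)<0<\alpha(w^2),\qquad \beta(w^3)>0.
\end{equation}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:principle} to the pairs of functions $(\alpha,1)$,
$(\alpha,\beta)$ and $(-1,\beta)$.
\end{proof}

\subsection{Case of Cartesian products of cones}\label{sub:cones}

We recall the setting of \cite[Section~2]{IMP}. For $i=1,2$, a Banach space
$(X_i,|\cdot|)$ is ordered by a cone $K_i^0$ and carries a seminorm $\|\cdot\|$
that is monotone on $K_i^0$. An element $\chi_i\in K_i^0$ with
$0<\|\chi_i\|\le1$ determines the cone
\[
K_i=\{u\in K_i^0:\ u\ge\|u\|\chi_i\}.
\]
As in \cite{IMP}, it is understood that $K_i$ is closed and that the seminorm is
continuous on $K_i$, with $\|u\|\le c_i|u|$ there. One fixes $\phi_i\in K_i$
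with $|\phi_i|=1$ and $\|\phi_i\|>0$, and a continuous self-map $N=(N_1,N_2)$ of
$K=K_1\times K_2$ that is compact on bounded sets. Given radii $r_i,R_i$, put
$C=\{w\in K:|w_1|\le R_1,\ |w_2|\le R_2\}$ and
\[
\beta_{\max}(w)=\max_{i}\big(\|w_i\|-r_i\big),\qquad
\beta_{\min}(w)=\min_{i}\big(\|w_i\|-r_i\big).
\]
The two cases of the next result are Theorems~2.2 and 2.9 of \cite{IMP}.

\begin{thm}\label{thm:abs1}
Let $0<r_i<\|\phi_i\|\|\chi_i\|R_i$, let $N(C)\subset C$, and let $\beta$ be
$\beta_{\max}$ or $\beta_{\min}$. Assume that, for $i=1,2$,
\begin{equation}\label{eq:face}
\|N_i(w)\|\ge\frac{r_i}{\|\chi_i\|}\quad\text{whenever }
w\in C,\ \beta(w)=0,\ \|w_i\|=r_i.
\end{equation}
Then $N$ has a fixed point $w\in C$ with $\beta(w)\ge0$.
\end{thm}

\begin{proof}
Take $b=(R_1\phi_1,R_2\phi_2)$, so that $\beta(b)>0$. We verify \eqref{eq:b} by
the computation of \cite{IMP}. Suppose that $\beta(w)=0$ and $w=(1-t)N(w)+tb$
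with $0<t\le1$. Choose $i$ with $\|w_i\|=r_i$. Since $N_i(w),b_i\in K_i$,
\[
w_i\ge\big((1-t)\|N_i(w)\|+tR_i\|\phi_i\|\big)\chi_i .
\]
Taking seminorms gives $r_i>(1-t)r_i+tr_i$, which is absurd. Now apply
Theorem~\ref{thm:principle} with $\alpha\equiv-1$ and $a=0$.
\end{proof}

The following statement contains Theorems~2.12 and 2.13 of \cite{IMP}.

\begin{thm}\label{thm:abs3}
Let the assumptions of Theorem~\ref{thm:abs1} hold for $\beta=\beta_{\min}$,
with strict inequality in \eqref{eq:face}. Let $0<c_i\rho_i<r_i$, put
$\alpha(w)=\max_i(|w_i|-\rho_i)$, and assume that
\begin{equation}\label{eq:LS}
N(w)\ne\lambda w\quad\text{whenever }w\in C,\ \alpha(w)=0,\ \lambda\ge1.
\end{equation}
Then $N$ has three fixed points in $C$ that satisfy \eqref{eq:three}. If
\eqref{eq:face} also holds strictly for $\beta_{\max}$, then $w^2$ can be chosen
with $\beta_{\max}(w^2)<0$.
\end{thm}

\begin{proof}
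Condition \eqref{eq:LS} gives \eqref{eq:a} with $a=0$, and \eqref{eq:b} has just
been verified. By \eqref{eq:LS} and the strict form of \eqref{eq:face}, neither
$\alpha$ nor $\beta$ vanishes at a fixed point. If $\alpha(w)\le0$, then
$\|w_i\|\le c_i\rho_i<r_i$ for both $i$, so $\beta(w)<0$. Thus
Corollary~\ref{cor:three} applies. For the last assertion, take $w^2$ from the
same argument with $\beta=\beta_{\max}$.
\end{proof}

\begin{rem}
The other abstract theorems of \cite{IMP} need no further topology.
Theorems~2.5, 2.7, 2.10 and 2.11 are deduced there from the two cases of
Theorem~\ref{thm:abs1} by composing $N$ with a radial retraction.
Theorem~2.14(i) is Theorem~\ref{thm:abs1} for a smaller pair of radii.
Theorems~2.4 and 2.14(ii) only add the observation that $\|w_i\|=\|N_i(w)\|$ at
a fixed point. Finally, in Theorem~2.17 the set $C$ has a greatest element $b$
with $\beta(b)>0$, and the bound in \eqref{eq:face} is replaced by
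$\|N_i(w)\|>r_i$. Then \eqref{eq:b} follows from $(1-t)N_i(w)+tb_i\ge N_i(w)$,
and Theorem~\ref{thm:principle} applies with $\alpha\equiv-1$.
\end{rem}

\section{Applications to $(p,q)$-Laplacian systems}

\subsection{Existence results}\label{sub:ex}

Let $p,q>1$. We write $(p_1,p_2)=(p,q)$, $(f_1,f_2)=(f,g)$ and
$w=(w_1,w_2)=(u,v)$, and we denote the supremum norm by $|\cdot|$. We rely on
the same facts about the Dirichlet problem as \cite{IMP}, taken from \cite{AC}.

\begin{prop}\label{prop:S}
For $k\in L^\infty(\Omega)$, the equation $-\Delta_{p_i}u=k$ has a unique weak
solution $u=S_i(k)\in W_0^{1,p_i}(\Omega)$. The operator $S_i$ maps
$L^\infty(\Omega)$ continuously into $C^1(\overline\Omega)$, is compact on
bounded sets and preserves order.
\end{prop}

By uniqueness, $S_i(c^{p_i-1}k)=cS_i(k)$ for $c\ge0$. We also recall the strong
maximum principle \cite{V}: if $k\ge0$ and $S_i(k)\ne0$, then $S_i(k)>0$ in
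$\Omega$. For $R=(R_1,R_2)$ put
\[
Q_R=[0,R_1]\times[0,R_2],\qquad C_R=C(\overline\Omega;Q_R),\qquad
N_i(w)=S_i\big(f_i(\cdot,w(\cdot))\big).
\]
The set $C_R$ is closed and convex in $C(\overline\Omega)^2$, the map
$N=(N_1,N_2)$ is compact on $C_R$, and its fixed points are nonnegative
solutions of \eqref{eq:system}.

Fix compact sets $D_1,D_2\subset\Omega$ of positive measure, and let
\[
e_i=S_i(\chi_{D_i}),\qquad m_i(u)=\min_{D_i}u .
\]
Let $\|\cdot\|_i$ be any monotone, positively homogeneous functional on the
nonnegative functions of $C(\overline\Omega)$ such that $\|e_i\|_i>0$ and
\begin{equation}\label{eq:H}
\|u\|_i\le m_i(u)\quad\text{whenever } u=S_i(k),\ 0\le k\in L^\infty(\Omega).
\end{equation}

\begin{rem}\label{rem:choice}
In \cite{IMP} one has $p,q>2n/(n+1)$ and
$\|u\|_i=M_i\big(\int_{D_i}|u|^{s_i}\big)^{1/s_i}$. The constants $M_i,s_i$ are
chosen there, by Trudinger's weak Harnack inequality \cite{T}, so that
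$\|u\|_i\le\inf_{D_i}u$ for all nonnegative $p_i$-superharmonic $u$. Thus
\eqref{eq:H} is part of the definition of these seminorms. Taking $u=1$ gives
$\|1\|_i\le1$, so the assumption $r_i<\|1\|_iR_i$ made in \cite{IMP} implies the
assumption $r_i<R_i$ made below, and likewise for the radii $\varrho_i,\rho_i$.
Consequently Theorems~\ref{thm:one} and \ref{thm:three} contain Theorems~3.4 and
3.8 of \cite{IMP}, with the same constants.

Another admissible choice is $\|\cdot\|_i=m_i$. It requires no Harnack
inequality, is available for all $p,q>1$, and by \eqref{eq:H} gives the smallest
value of the constant $B_i$ below.
\end{rem}

Set $A_i=|S_i(1)|^{1-p_i}$ and $B_i=\|e_i\|_i^{1-p_i}$. The upper and lower
conditions on the nonlinearities, each imposed for $i=1,2$, are
\begin{align*}
U(R):&\quad f_i(x,\tau)\le A_iR_i^{p_i-1}
 &&\text{for } x\in\overline\Omega,\ \tau\in Q_R;\\
L(r,R):&\quad f_i(x,\tau)> B_ir_i^{p_i-1}
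 &&\text{for } x\in D_i,\ \tau\in Q_R,\ \tau_i\ge r_i.
\end{align*}
They are used through two comparison estimates.

\begin{prop}\label{prop:est}
Let $w\in C(\overline\Omega;\mathbb R_+^2)$, $k=f_i(\cdot,w(\cdot))$ and $c>0$.

\emph{(a)} If $k\le A_ic^{p_i-1}$ on $\overline\Omega$, then $0\le N_i(w)\le c$.
If $k<A_ic^{p_i-1}$ on $\overline\Omega$, then $|N_i(w)|<c$.

\emph{(b)} If $k>B_ic^{p_i-1}$ on $D_i$, then
$m_i(N_i(w))\ge\|N_i(w)\|_i>c$.
\end{prop}

\begin{proof}
Define $d,d'\ge0$ by $\min_{D_i}k=B_id^{\,p_i-1}$ and
$\max_{\overline\Omega}k=A_i(d')^{p_i-1}$. Since $k\ge0$, we have
$B_id^{\,p_i-1}\chi_{D_i}\le k\le A_i(d')^{p_i-1}$. Applying $S_i$ gives
\[
0\le d\,\frac{e_i}{\|e_i\|_i}\le N_i(w)\le d'\,\frac{S_i(1)}{|S_i(1)|}.
\]
Hence $|N_i(w)|\le d'$ and $\|N_i(w)\|_i\ge d$. Together with \eqref{eq:H}, this
proves both assertions.
\end{proof}

\begin{thm}\label{thm:one}
Let $0<r_i<R_i$, and assume $U(R)$ and $L(r,R)$. Then \eqref{eq:system} has a
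positive solution $w$ with $|w_i|\le R_i$ and $\|w_i\|_i>r_i$ for $i=1,2$.
\end{thm}

\begin{proof}
The set $\{w\in C_R: w_i\ge r_i\text{ on }D_i,\ i=1,2\}$ is nonempty, closed and
convex. By Proposition~\ref{prop:est}, $N$ maps it into itself and
$\|N_i(w)\|_i>r_i$ on it. Schauder's theorem gives the solution, and both of its
components are nonzero, hence positive.
\end{proof}

\subsection{Multiplicity results}\label{sub:mult}

\begin{thm}\label{thm:three}
Let $0<\rho_i<r_i<R_i$. Assume $U(R)$, $L(r,R)$, and $U(\rho)$ with strict
inequalities. Then \eqref{eq:system} has three distinct nonnegative solutions
$w^j=(u_j,v_j)\in C_R$ with
\begin{gather*}
|u_1|<\rho_1,\quad |v_1|<\rho_2;\\
\|u_2\|_1<r_1,\quad\|v_2\|_2<r_2,\quad\text{and}\quad
\big(|u_2|>\rho_1\ \text{ or }\ |v_2|>\rho_2\big);\\
\|u_3\|_1>r_1,\quad\|v_3\|_2>r_2.
\end{gather*}
Furthermore, let $0<\varrho_i<\rho_i$ and $0\le\tilde\rho_i\le\rho_i$.

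\emph{(i)} If $L(\varrho,\rho)$ holds, then $w^1$ can be chosen with
$\|u_1\|_1>\varrho_1$ and $\|v_1\|_2>\varrho_2$.

\emph{(ii)} If $f_i>B_i\varrho_i^{p_i-1}$ on $D_i\times Q_{\tilde\rho}$ for some
$i$, then $\|w^1_i\|_i>\varrho_i$ for this $i$, or $|u_1|>\tilde\rho_1$, or
$|v_1|>\tilde\rho_2$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:est}(a), $N(C_R)\subset C_R$. Consider on $C_R$ the
continuous functions
\[
\alpha(w)=\max_i\big(|w_i|-\rho_i\big),\qquad
\beta(w)=\max_i\big(m_i(w_i)-r_i\big),
\]
and the constant elements $a=(0,0)$, $b=(R_1,R_2)$. Then $\alpha(a)<0<\beta(b)$,
and $\beta<\alpha$ because $\rho_i<r_i$. Let $w\in C_R$ and $0\le t\le1$.

If $\alpha(w)\le0$, then $|N_i(w)|<\rho_i$ for both $i$, by
Proposition~\ref{prop:est}(a). Hence
\begin{equation}\label{eq:in}
\alpha(w)\le0\quad\text{implies}\quad\alpha\big((1-t)N(w)+ta\big)<0.
\end{equation}
If $\beta(w)\ge0$, then $w_i\ge r_i$ on $D_i$ for some $i$. For this $i$ we have
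$N_i(w)>r_i$ on $D_i$, by Proposition~\ref{prop:est}(b), and also $R_i>r_i$.
Hence
\begin{equation}\label{eq:out}
\beta(w)\ge0\quad\text{implies}\quad\beta\big((1-t)N(w)+tb\big)>0.
\end{equation}

These implications give \eqref{eq:a} and \eqref{eq:b}, so
Theorem~\ref{thm:principle} provides a fixed point $w^2$ with
$\alpha(w^2)\beta(w^2)\le0$. Neither factor vanishes, by the case $t=0$ of
\eqref{eq:in} and \eqref{eq:out}. Since $\beta<\alpha$, we obtain
$\beta(w^2)<0<\alpha(w^2)$. By \eqref{eq:H}, $\|w^2_i\|_i\le m_i(w_i^2)<r_i$ for
both $i$, so $w^2$ is localized as claimed.

By \eqref{eq:in} with $t=0$, $N$ maps $C_\rho$ into itself, and Schauder's
theorem gives a fixed point $w^1$ with $\alpha(w^1)<0$. Theorem~\ref{thm:one}
gives $w^3$, and $\beta(w^3)>0$ by \eqref{eq:H}. The signs of $(\alpha,\beta)$
at $w^1,w^2,w^3$ are $(-,-)$, $(+,-)$, $(+,+)$, so the three solutions are
distinct.

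For (i), take $w^1\in C_\rho$ from Theorem~\ref{thm:one} with $(\varrho,\rho)$
in place of $(r,R)$; again $\alpha(w^1)<0$ by \eqref{eq:in}. For (ii), if
$w^1\in C_{\tilde\rho}$, then Proposition~\ref{prop:est}(b) yields
$\|w^1_i\|_i=\|N_i(w^1)\|_i>\varrho_i$.
\end{proof}

\begin{rem}
Under $U(R)$ alone, Schauder's theorem gives a solution $w\in C_R$. If
$f_i>B_ir_i^{p_i-1}$ on $D_i\times Q_{\tilde R}$ for some $i$, the argument for
(ii) shows that $\|w_i\|_i>r_i$ or $w\notin C_{\tilde R}$. This is the remaining
existence theorem for \eqref{eq:system} in \cite{IMP}, namely Theorem~3.6.
\end{rem}

\subsection{Example}

We close with a variant of the example in \cite{IMP}, for arbitrary $p,q>1$ and
with an explicit threshold. Let $\Omega$ be the unit ball and let
\[
f_i(x,\tau)=\lambda\,\varphi_i(x,\tau)\,\frac{\tau_i^{p_i}}{1+\tau_i^{p_i}},
\]
where the functions $\varphi_i\ge1$ are continuous and bounded.

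\begin{prop}
If $\lambda>n\,2^{\,n+\max\{p,q\}}$, then \eqref{eq:system} has two nontrivial
nonnegative solutions, at least one of which is positive.
\end{prop}

\begin{proof}
Take $\|\cdot\|_i=m_i$, where $D_i$ is the closed ball of radius $1/2$ about the
origin. The function $e_i$ is radial, and its profile satisfies
$t^{n-1}(-e_i'(t))^{p_i-1}=\min\{t,1/2\}^n/n$ and $e_i(1)=0$. Hence
$m_i(e_i)\ge\frac12(n2^n)^{-1/(p_i-1)}$, that is, $B_i\le n2^{\,n+p_i-1}$. For
$\tau_i\ge1$ we have $f_i\ge\lambda/2>B_i$, so $L(r,R)$ holds with $r=(1,1)$ and
any $R$. Since $f_i$ is bounded, $U(R)$ holds for large $R_1,R_2$. Since
$f_i\le\lambda(\sup\varphi_i)\tau_i^{p_i}$, the strict form of $U(\rho)$ holds
for small $\rho_1,\rho_2$. Theorem~\ref{thm:three} gives the solutions $w^2$ and
$w^3$.
\end{proof}

\end{document}
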